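\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bd}[2]{\partial_{#1}^{#2}}
\newcommand{\cp}[1]{\mathbin{\#_{#1}}}
\newcommand{\celto}{\Rightarrow}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\arr}{\vec{I}}
\newcommand{\un}{\varepsilon}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\cl}[1]{\mathrm{cl}\{#1\}}
\newcommand{\mrg}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\a}{\alpha}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{dfn*}{Definition}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}%
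  {\thmnumber{#2}\thmnote{\normalfont\ \ (#3).}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist{leftmargin=28pt,itemsep=0pt,parsep=0pt,topsep=1ex}

\title{A short construction of the model structures\\ for diagrammatic $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat and Hadzihasanovic proved that, for each $n\leq\infty$, diagrammatic sets carry a model structure in which the cofibrations are the monomorphisms, the fibrant objects are the $(\infty,n)$-categories, and the weak equivalences between these are the $\omega$-equivalences.
We give a short proof of this theorem.
It uses no marked objects and does not presuppose the division lemma for equivalences, which we prove by an elementary induction that involves no notion of naturality.
The model structure then follows from one path object.
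We also find that the fibrations between $(\infty,n)$-categories are the functors that lift equivalences.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Diagrammatic sets are presheaves on a category of directed cell shapes, the \emph{atoms}.
Their cells can be pasted into larger diagrams, and pasting obeys the laws of a strict $\omega$-category.
However, only the \emph{round} diagrams, those shaped like a ball, can be the input or the output of a further cell.
Degenerate cells supply weak units.
These give a coinductive notion of \emph{equivalence}, and with it a relation $\simeq$ on parallel round diagrams.
Fix $n\in\mathbb{N}\cup\{\infty\}$.
In \cite{CHmodel}, Chanavat and Hadzihasanovic introduce the following notions.

\begin{dfn*}
A diagrammatic set is an \emph{$(\infty,n)$-category} if each of its round diagrams is equivalent to a cell, and each of its cells of dimension greater than $n$ is an equivalence.
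A \emph{functor} is a morphism between $(\infty,n)$-categories.
A functor $f\colon X\to Y$ is an \emph{$\omega$-equivalence} if
\begin{enumerate}
\item each $0$-cell of $Y$ is equivalent to $fu$ for some $0$-cell $u$ of $X$;
\item whenever $u^-,u^+$ are parallel round diagrams in $X$, each cell $fu^-\celto fu^+$ of $Y$ is equivalent to $fu$ for some cell $u\colon u^-\celto u^+$ of $X$.
\end{enumerate}
\end{dfn*}

\noindent Their main result is the following.

\begin{thm*}
Diagrammatic sets admit a model structure such that
\begin{itemize}
\item a morphism is a cofibration if and only if it is a monomorphism;
\item an object is fibrant if and only if it is an $(\infty,n)$-category;
\item a functor is a weak equivalence if and only if it is an $\omega$-equivalence.
\end{itemize}
\end{thm*}

The proof in \cite{CHmodel} has three large components.
The first is the \emph{division lemma} \cite[Lemma 5.10]{CHequiv}, which says that surrounding a diagram with equivalences is a bijective operation up to $\simeq$.
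It rests on a calculus of coinductively natural equivalences between contexts.
The second identifies the fibrant objects.
It builds an auxiliary model structure on \emph{marked} diagrammatic sets by Olschok's theorem \cite{Olschok}, analyses pushout-products of marked horns, and brings the outcome back through a localisation functor and a Quillen adjunction.
The third identifies the weak equivalences by adapting the theory of the folk model structure \cite[Section 20.3]{Polygraphs}.

We give a proof that assumes none of the three.
We import only the basic combinatorics of molecules, the first closure properties of equivalences, and Cisinski's general existence theorem for model structures on presheaves.
These are stated in Section \ref{sec:background}.

The main simplification is in the division lemma.
A context surrounds a $k$-dimensional diagram with layers of equivalences, one pair for each level $0,\ldots,k-1$.
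One would like to cancel the lowest layer against its inverse, but the higher layers, which keep the diagram round, are in the way.
In \cite{CHequiv} they are followed through every step by natural equivalences.
We show instead that \emph{whether a context acts bijectively does not depend on its higher layers}, so that these may be chosen at will.
With the right choices, replacing a layer by an equivalent one is a strict instance of interchange, and removing a unit takes a single degenerate cell.

The second simplification is to define the weak equivalences outright, as the morphisms that induce bijections on homotopy classes of maps into $(\infty,n)$-categories.
Checking that they are the weak equivalences of a model structure takes two lifting properties of one path object.
No iterated pushout-products arise, so the computations for which markings were used are not needed.

\subsection*{Earlier work}

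The closest work is \cite{CHmodel,CHequiv}, to which the theorem, the division lemma for diagrammatic sets and the partial cylinders are due.
Marked objects remain the working tool in the sequel \cite{Chanavat}, and in \cite{CHsemi}, which constructs weak model structures for a variant of the model.
We know of no other proof of the theorem.
The further results of \cite{CHmodel}, on marked model structures and the homotopy hypothesis, are not reproved here.

Several of our ingredients have known sources.
Reversible cylinders, transport along them, and the plan of proving division by a cancellation argument and induction on codimension come from the strict theory of Lafont, M\'etayer and Worytkiewicz \cite{LMW}.
Padding with units is used in \cite{CHequiv} and, independently, by Fujii, Hoshino and Maehara \cite{FHMweak}.
The bi-invertible walking equivalence is that of \cite{HLOR,CHmodel}, and \cite{CHmodel} already obtains its cells by filling horns.
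The name \emph{equifibration} is from \cite{FHMfib}, where the analogue of our Proposition \ref{prop:rlp} for Batanin--Leinster $\omega$-categories is proved.
Our description of the weak equivalences follows Cisinski \cite{Cisinski}, and the last section is in the spirit of the path object criterion of \cite{GMSV}.

\subsection*{Structure of the article}

Section \ref{sec:background} lists what we import.
Section \ref{sec:division} proves the division lemma (Theorem \ref{thm:division}).
In Section \ref{sec:paths}, we use it to characterise equifibrations by a lifting property (Proposition \ref{prop:rlp}) and to construct path objects (Proposition \ref{prop:path}).
Section \ref{sec:model} deduces the main result (Theorem \ref{thm:main}) by formal arguments.

\section{Background}\label{sec:background}

\subsection{Model structures on presheaves}

\begin{dfn}[Lifting properties]
For a class $S$ of morphisms of presheaves, $l(S)$ and $r(S)$ are the classes with the left and the right lifting property against $S$.
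An object $X$ is \emph{$S$-injective} if $X\to\pt$ is in $r(S)$.
A \emph{trivial fibration} is a morphism with the right lifting property against all monomorphisms.
An \emph{$S$-cell extension} is a transfinite composite of pushouts of members of $S$.
If $S$ is a set, the small object argument factors each morphism as an $S$-cell extension followed by a member of $r(S)$.
\end{dfn}

\begin{dfn}[Localiser]
A class of morphisms of presheaves is a \emph{localiser} if it has the 2-out-of-3 property, it contains the trivial fibrations, and the monomorphisms in it are closed under pushout and transfinite composition.
\end{dfn}

\begin{thm}[{\cite[Th\'eor\`eme 1.4.3]{Cisinski}}]\label{thm:cisinski}
In a category of presheaves on a small category, the smallest localiser containing a given set of monomorphisms is the class of weak equivalences of a cofibrantly generated model structure whose cofibrations are the monomorphisms.
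\end{thm}

\subsection{Molecules and diagrams}

We use the standard notation of \cite{Had}, summarised in the introduction of \cite{CHequiv}.
Thus $\Delta^-x$ and $\Delta^+x$ are the sets of input and output faces of an element $x$ of a molecule $U$.
The boundary $\bd{i}{\a}U$ is the closure of the maximal elements of dimension $<i$, together with the $i$-dimensional elements that lie in no $\Delta^{-\a}x$.
We put $\bd{i}{}U=\bd{i}{-}U\cup\bd{i}{+}U$, which is empty for $i=-1$, and we drop the index $i=\dim U-1$.
The molecule $U$ is \emph{round} if $\bd{i}{-}U\cap\bd{i}{+}U=\bd{i-1}{}U$ for all $i<\dim U$.

A morphism $U\to X$ to a diagrammatic set is a \emph{pasting diagram}, a \emph{round diagram} or a \emph{cell} when its shape $U$ is a molecule, a round molecule or an atom, respectively.
Its restrictions to the atoms $\cl{x}$ are \emph{its cells}.
We write $u\colon\bd{}{-}u\celto\bd{}{+}u$.
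Two diagrams of the same dimension are \emph{parallel} if they have the same input and the same output.
The following facts are in \cite[Chapters 3 and 5]{Had} and \cite[Sections 1 and 2]{CHhtpy}.

\begin{enumerate}[label=(M\arabic*),leftmargin=36pt]
\item\label{M:atoms}
Boundaries of molecules are molecules, and $\bd{m}{\a}\bd{i}{\beta}U=\bd{m}{\a}U$ for $m<i$.
In a round molecule, all maximal elements have the top dimension.
Atoms are round.
The atoms of positive dimension are the $U\celto V$, with input $U$ and output $V$, for parallel round molecules $U,V$.
\item\label{M:strict}
The pasting $U\cp{i}V$ is the union of $U$ and $V$, which meet in $\bd{i}{+}U=\bd{i}{-}V$.
The pasting diagrams in $X$, taken up to their unique isomorphisms of shapes, form a strict $\omega$-category under $\bd{i}{\a}$ and $\cp{i}$.
Its identities for $\cp{i}$ are the diagrams of dimension $\leq i$.
\item\label{M:presheaf}
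A cartesian map of atoms factors as a surjection followed by an inclusion, and the surjection is invertible or lowers the dimension.
A morphism from a regular directed complex $P$ to $X$ is the same as a compatible family of cells $\cl{x}\to X$, for $x\in P$.
A morphism is a trivial fibration as soon as it lifts against $\partial U\incl U$ for all atoms $U$.
\end{enumerate}
For a round molecule $U$, we write $\mrg{U}$ for the unique atom parallel to $U$.

\begin{dfn}[Partial cylinder]
Let $K$ be a closed subset of a regular directed complex $U$.
The \emph{partial cylinder} $\arr\otimes_KU$ consists of two copies $0^-U$ and $0^+U$ of $U$, glued along $K$, and of one element $(1,x)$ for each $x\in U\setminus K$, with
\[
\Delta^\a(1,x)=\{(0^\a,x)\}\cup\{(1,y)\mid y\in\Delta^{-\a}x\setminus K\}.
\]
Let $\tau_K\colon\arr\otimes_KU\to U$ be the projection.
If $U$ is a molecule, then $\arr\otimes_KU$ is a molecule and $\tau_K$ is a cartesian map; if moreover $U$ is round and $K\subseteq\partial U$, then $\arr\otimes_KU$ is round \cite[Lemma 1.20]{CHequiv}.
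For $K=\varnothing$ we obtain the Gray product $\arr\otimes U$, which is functorial in cartesian maps $f$ by $(t,x)\mapsto(t,fx)$ \cite[Section 1.2]{CHhtpy}.
\end{dfn}

\subsection{Equivalences}

A cell is \emph{degenerate} if it factors through a surjection onto an atom of smaller dimension.
The \emph{unit} on a round diagram $u$ of shape $U$ is the round diagram $\un u=u\circ\tau_{\partial U}\colon u\celto u$.
Its top-dimensional cells are degenerate.

\begin{dfn}[Equivalence]\label{dfn:equivalence}
The \emph{equivalences} of $X$ form the largest set of round diagrams of positive dimension with the following property.
For each $e\colon u\celto v$ in the set, of dimension $k$, there are round diagrams $e^L,e^R\colon v\celto u$ and members of the set
\[
z\colon e\cp{k-1}e^L\celto\un u,\qquad h\colon\un v\celto e^R\cp{k-1}e.
\]
We call $e^L$ and $e^R$ \emph{inverses} of $e$.
We write $u\simeq v$ if there is an equivalence $u\celto v$.
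An \emph{equivalence cell} is a cell which is an equivalence.
\end{dfn}

\noindent The next properties are in \cite[Theorems 2.13 and 2.28, Propositions 2.15, 2.17, 2.19 and 2.31]{CHequiv}.
They precede the theory of contexts and division in that article, and do not depend on it.

\begin{enumerate}[label=(E\arabic*),leftmargin=36pt]
\item\label{E:dgn} Degenerate cells are equivalences.
\item\label{E:top} A round diagram whose top-dimensional cells are all equivalences is an equivalence.
\item\label{E:rel} The relation $\simeq$ is an equivalence relation, and the set of equivalences is closed under it.
\item\label{E:inv} Inverses of equivalences are equivalences.
\item\label{E:mor} Morphisms preserve equivalences.
\end{enumerate}
By \ref{E:rel}, if $u\simeq v$ in an $(\infty,\infty)$-category, then there are equivalence \emph{cells} $u\celto v$ and $v\celto u$.
We use this without further mention.

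\begin{dfn}[Types and classes]
Let $X$ be an $(\infty,\infty)$-category.
A \emph{$k$-type} in $X$ is a morphism $s\colon\partial U\to X$, where $U$ is an atom of dimension $k$.
There is one $0$-type, and for $k>0$ a $k$-type is a pair of parallel round diagrams of dimension $k-1$.
Each round diagram thus has a type, and the cells of type $s$ are the extensions of $s$ to $U$.

Let $H(s)$ be the set of $\simeq$-classes of round diagrams of type $s$.
Every class contains a cell.
We regard $H(s)$ as a set with a distinguished subset, formed by the classes of equivalences.
An \emph{isomorphism} of such sets is a bijection that identifies the distinguished subsets.
\end{dfn}

\begin{rmk}
A functor $f$ is an $\omega$-equivalence exactly when $f\colon H(s)\to H(fs)$ is surjective for all types $s$.
In particular, $\omega$-equivalences compose.
\end{rmk}

\section{The division lemma}\label{sec:division}

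\subsection{Roundness and cylinders}

\begin{dfn}[Partial roundness]
A molecule $W$, or a diagram of shape $W$, is \emph{$i$-round} if $\bd{m}{-}W\cap\bd{m}{+}W=\bd{m-1}{}W$ for all $m<i$.
A molecule of dimension $k$ is round precisely when it is $k$-round.
\end{dfn}

\begin{lem}\label{lem:round}
Let $V$ and $W$ be molecules.
\begin{enumerate}
\item If $W$ is $i$-round, then $\bd{i}{\a}W$ is round of dimension $i$.
\item If $V$ is $(i+1)$-round, then so are $W\cp{i}V$ and $V\cp{i}W$, when defined.
\end{enumerate}
\end{lem}
\begin{proof}
If $\bd{i}{\a}W$ had dimension $d<i$, it would equal both $\bd{d}{-}W$ and $\bd{d}{+}W$, hence also $\bd{d-1}{}W$, which is absurd.
It is round by \ref{M:atoms}.

In dimensions $<i$, the boundaries of $W\cp{i}V$ are those of $V$.
In dimension $i$, they meet in
\[
\bd{i}{-}W\cap\bd{i}{+}V\;\subseteq\;(W\cap V)\cap\bd{i}{+}V=\bd{i}{-}V\cap\bd{i}{+}V=\bd{i-1}{}V,
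\]
and the reverse inclusion holds by \ref{M:atoms}.
The other pasting is symmetric.
\end{proof}

\noindent The next formula is familiar when $K=\varnothing$.

\begin{lem}\label{lem:cylinder}
Let $U$ be a round molecule of dimension $k$, let $K\subseteq U$ be closed, and put $C_i^\a=\tau_K^{-1}(\bd{i}{\a}U)$.
Then
\begin{align*}
\bd{k}{-}(\arr\otimes_KU)&=(\cdots((0^-U\cp{0}C_0^+)\cp{1}C_1^+)\cdots)\cp{k-1}C_{k-1}^+,\\
\bd{k}{+}(\arr\otimes_KU)&=C_{k-1}^-\cp{k-1}(\cdots(C_1^-\cp{1}(C_0^-\cp{0}0^+U))\cdots).
\end{align*}
\end{lem}
\begin{proof}
We prove the first formula; the second follows by exchanging signs and sides.
Let $i\leq k$ and $V=\bd{i}{+}U$.
Then $C_i^+$ is a partial cylinder on $V$, so it is a molecule of dimension $\leq i+1$.
As $V$ is round, $C_i^+$ has no maximal element of dimension $<i$.
Its $i$-dimensional elements that are not output faces are those of $0^-V$, and the $(1,y)$ with $y\notin K$ a maximal element of $\bd{}{+}V$.
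Taking closures, with $C_{-1}^+=\varnothing$, we get
\begin{equation}\label{eq:cyl}
\bd{i}{-}C_i^+=0^-\bd{i}{+}U\cup C_{i-1}^+.
\end{equation}
Put $W_i=0^-U\cup C_{i-1}^+$.
We show by induction on $i\leq k$ that $W_i$ is a molecule with
\[
\bd{m}{+}W_i=0^-\bd{m}{+}U\cup C_{i-1}^+\qquad\text{for all }m\geq i.
\]
This is clear for $i=0$.
If it holds for some $i<k$, then $W_i\cap C_i^+$, $\bd{i}{+}W_i$ and $\bd{i}{-}C_i^+$ all equal the right-hand side of \eqref{eq:cyl}.
Hence $W_{i+1}=W_i\cup C_i^+$ is the pasting $W_i\cp{i}C_i^+$, and $\bd{m}{+}W_{i+1}=\bd{m}{+}W_i\cup C_i^+$ for $m>i$, as required.
Finally, $W_k=\bd{k}{-}(\arr\otimes_KU)$ by \eqref{eq:cyl} with $i=k$.
\end{proof}

\subsection{Contexts}

For the rest of this section, $X$ is an $(\infty,\infty)$-category.

\begin{dfn}[Thin diagram]
A pasting diagram is \emph{$i$-thin} if it has dimension $\leq i$ and its $i$-dimensional cells are equivalences.
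Any pasting of $i$-thin diagrams is $i$-thin.
Units of dimension $i$ are $i$-thin by \ref{E:dgn}, and an $i$-thin round diagram of dimension $i$ is an equivalence by \ref{E:top}.
\end{dfn}

\begin{lem}\label{lem:subst}
Let $P[a]$ be a round diagram of dimension $k$, written as an iterated pasting along boundaries of dimension $<k$, in which one factor $a$ is round of dimension $k$.
If $a\simeq a'$, then $P[a']$ is round and $P[a]\simeq P[a']$.
\end{lem}
\begin{proof}
Take an equivalence cell $h\colon a\celto a'$.
The diagram $\un(P[a])\cp{k}P[h]\colon P[a]\celto P[a']$ is $(k+1)$-thin, and round by Lemma \ref{lem:round}.
\end{proof}

\begin{dfn}[Context]
Let $s$ be a $k$-type and $a$ a round diagram of type $s$.
A \emph{context} $E$ on $s$ consists of a pair of $(i+1)$-thin diagrams $(\ell_i,r_i)$ for each $0\leq i<k$, its \emph{layers at level $i$}, such that the pastings
\[
E_0a=a,\qquad E_{i+1}a=\ell_i\cp{i}E_ia\cp{i}r_i
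\]
are defined and $Ea\coloneqq E_ka$ is round.
All these pastings are along boundaries of dimension $<k$, which avoid the interior of $a$.
So these conditions, the type $Es$ of $Ea$, and the boundaries $\bd{m}{\a}E_ia$ for $m<k$ depend only on $s$.
We may therefore read $a$ as an indeterminate cell of type $s$, whether or not $X$ contains one.

By Lemma \ref{lem:subst}, $E$ induces a function $H(s)\to H(Es)$.
It preserves the distinguished subsets, since $Ea$ is $k$-thin when $a$ is an equivalence cell.
We say that $E$ is \emph{invertible} if this function is an isomorphism.

A layer at level $i$ is \emph{trivial} if it has dimension $\leq i$.
We say that $E$ is \emph{trivial below $j$} if its layers at all levels $<j$ are trivial, and that two contexts on $s$ \emph{agree below $j$} if they have the same layers at those levels.
\end{dfn}

\begin{dfn}[Composition]\label{dfn:composition}
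The expression $E_iw$ makes sense for any pasting diagram $w$ that has the same boundaries as $a$ in dimensions $<i$.
For $m\geq i$, the operation $E_i$ commutes with $\bd{m}{\a}$ and, by interchange, with $\cp{m}$.
Let $G$ be a context on $Es$ with layers $(\ell_i',r_i')$.
The layers
\[
\ell_i'\cp{i}G_i\ell_i\qquad\text{and}\qquad G_ir_i\cp{i}r_i'
\]
then define a context $GE$ on $s$ with $(GE)_ia=G_i(E_ia)$ for all $i$, by induction on $i$.
If $G$ is trivial below $i$, then $GE$ agrees with $E$ below $i$, and its layers at level $i$ are $\ell_i'\cp{i}\ell_i$ and $r_i\cp{i}r_i'$.
\end{dfn}

\begin{dfn}[Padding]\label{dfn:padding}
Suppose that layers are given only at the levels $<m$, and that $E_ma$ is $m$-round.
For $i=m,\ldots,k-1$ in turn, take $\ell_i=\un(\bd{i}{-}E_ia)$ and take $r_i$ trivial.
By Lemma \ref{lem:round}, each $E_{i+1}a$ is $(i+1)$-round, so the result is a context.
The added layers depend only on $E_ma$.
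\end{dfn}

\begin{dfn}[The contexts of a cylinder]\label{dfn:cylctx}
Let $U$ be an atom and $K\subseteq\partial U$ a closed subset.
Let $\beta\colon\arr\otimes_K\partial U\to X$ be a morphism whose cell at each $(1,x)$ is an equivalence, and let $\beta^\a$ be the type given by its restriction to $0^\a\partial U$.
The partial cylinder $\arr\otimes_KU$ is an atom, so the two pastings in Lemma \ref{lem:cylinder} are round and parallel.
They define
\begin{itemize}
\item a context $R_\beta$ on $\beta^-$, with right layers $\beta|_{C_i^+}$ and trivial left layers,
\item a context $L_\beta$ on $\beta^+$, with left layers $\beta|_{C_i^-}$ and trivial right layers,
\end{itemize}
such that $R_\beta\beta^-=L_\beta\beta^+$.
Given cells $a$ and $b$ of types $\beta^-$ and $\beta^+$, the extensions of $\beta$ to $\arr\otimes_KU$ with ends $a$ and $b$ are exactly the cells $R_\beta a\celto L_\beta b$.
\end{dfn}

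\subsection{Every context is invertible}

\begin{dfn}[Normal context]
A context $E$ is \emph{normal at level $i$} if $\ell_i$ and $r_i$ are round of dimension $i+1$, and
\[
\ell_i\simeq\un(\bd{i}{-}E_ia),\qquad r_i\simeq\un(\bd{i}{+}E_ia).
\]
\end{dfn}

\begin{lem}\label{lem:normal}
Let $E$ be a context on a $k$-type $s$, and let $i<k$.
There is a context $G$ on $Es$, trivial below $i$, such that $GE$ is normal at level $i$.
\end{lem}
\begin{proof}
The diagram $\bd{i}{-}\ell_i=\bd{i}{-}Ea$ is round of dimension $i$; let $u$ be its unit.
Then $e=u\cp{i}\ell_i$ is round and $(i+1)$-thin, so it is an equivalence, with output $\bd{i}{-}E_ia$.
Let $d$ be a cell equivalent to $e^R$.
By \ref{E:rel} and \ref{E:inv} it is an equivalence, and by Lemma \ref{lem:subst} we have $d\cp{i}e\simeq\un(\bd{i}{-}E_ia)$.
Take $d\cp{i}u$ as the left layer of $G$ at level $i$, and construct the right layer symmetrically.
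These layers are round, so padding supplies the higher levels.
We conclude by \ref{dfn:composition}.
\end{proof}

\begin{thm}[Division lemma]\label{thm:division}
In an $(\infty,\infty)$-category, every context is invertible.
\end{thm}
\begin{proof}
Fix $k$.
We prove by downward induction on $j\leq k$ that every context on a $k$-type which is trivial below $j$ is invertible.
For $j=k$, such a context acts as the identity.
Let $j<k$, and assume the statement for $j+1$.

\medskip\noindent
\emph{Step 1. Let $j\leq i<k$. If two contexts $E,E'$ on $s$ agree below $i$ and are normal at level $i$, then $E$ is invertible if and only if $E'$ is.}

We use a second downward induction, on $i$.
Let $(\ell,r)$ and $(\ell',r')$ be the layers at level $i$, so that $\ell\simeq\ell'$ and $r\simeq r'$.
If $i=k-1$, then $Ea\simeq E'a$ by Lemma \ref{lem:subst}, and we are done.
Suppose that $i<k-1$.
We first observe that
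\begin{equation}\label{eq:indep}
\text{if $F,F'$ agree below $i+1$, then $F$ is invertible if and only if $F'$ is.}
\end{equation}
Indeed, Lemma \ref{lem:normal} gives $G$ and $G'$, trivial below $i+1$, such that $GF$ and $G'F'$ are normal at level $i+1$.
Both $G$ and $G'$ are invertible, because $i+1\geq j+1$.
The composites agree below $i+1$, so the case $i+1$ of Step 1 applies to them.

By \eqref{eq:indep}, it suffices to find contexts $F$ and $F'$ that agree below $i+1$ with $E$ and $E'$, respectively, and satisfy $Fa=F'a$.
Choose equivalence cells
\[
h\colon\ell'\celto\ell,\quad\bar h\colon\ell\celto\ell',\quad g\colon r'\celto r,\quad\bar g\colon r\celto r',
\]
and put $\lambda=h\cp{i+1}\bar h$ and $\rho=g\cp{i+1}\bar g$.
Let $w=E_ia=E_i'a$ and $w^\a=\bd{i+1}{\a}w$.
The diagrams $w^\a$ depend only on $s$, since $i+1<k$.
By Lemma \ref{lem:round}, $\ell'\cp{i}w^-\cp{i}r'$ is round of dimension $i+1$; let $u$ be its unit.
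Interchange gives two expressions for the $(i+2)$-round diagram $u\cp{i+1}(\lambda\cp{i}w\cp{i}\rho)$, namely
\begin{gather*}
\bigl(u\cp{i+1}(h\cp{i}w^-\cp{i}g)\bigr)\cp{i+1}(\ell\cp{i}w\cp{i}r)\cp{i+1}(\bar h\cp{i}w^+\cp{i}\bar g),\\
u\cp{i+1}(\ell'\cp{i}w\cp{i}r')\cp{i+1}(\lambda\cp{i}w^+\cp{i}\rho).
\end{gather*}
The middle factors are $E_{i+1}a$ and $E_{i+1}'a$.
The outer factors are $(i+2)$-thin and depend only on $s$.
Take them as the layers at level $i+1$ of $F$ and of $F'$, respectively.
Then $F_{i+2}a=F_{i+2}'a$, and padding both gives $Fa=F'a$.

\medskip\noindent
\emph{Step 2. On each $k$-type $s$ there is an invertible context $N$ that is trivial below $j$ and normal at level $j$.}

Write $s\colon\partial U\to X$, let $K=\bd{j}{-}U$, and apply \ref{dfn:cylctx} to $\beta=s\circ\tau_K$, whose cells at the $(1,x)$ are degenerate.
For each cell $a$ of type $s$, the degenerate cell $a\circ\tau_K$ shows that $R_\beta a\simeq L_\beta a$.
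For $i\leq j$ we have $\bd{i}{-}U\subseteq K$, so $L_\beta$ is trivial below $j+1$.
Hence $L_\beta$ is invertible, and so is $R_\beta$.

For $i<j$ we have $\bd{i}{+}U\subseteq K$, so $R_\beta$ is trivial below $j$.
By roundness, $K\cap\bd{j}{+}U$ is the boundary of $\bd{j}{+}U$.
So at level $j$, the right layer of $R_\beta$ is $\un(\bd{j}{+}a)$, and its left layer is trivial.

Now repeat the construction on the type $R_\beta s$, using the output $j$-boundary for $K$.
This gives an invertible context $L$, trivial below $j$, whose right layer at level $j$ is trivial and whose left layer is the unit on $\bd{j}{-}R_\beta a=\bd{j}{-}a$.
Take $N=LR_\beta$.

\medskip\noindent
\emph{Step 3. Every context $E$ that is trivial below $j$ is invertible.}

By Lemma \ref{lem:normal}, there is $G$, trivial below $j$, such that $GE$ is normal at level $j$.
Comparing $GE$ with $N$ by Step 1, we find that $GE$ is invertible.
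The same argument, applied to $G$, gives $G'$ such that $G'G$ is invertible.
So the map induced by $G$ has both a right and a left inverse preserving the distinguished subsets.
Therefore $G$ is invertible, and hence so is $E$.
\end{proof}

\section{Equifibrations and path objects}\label{sec:paths}

\subsection{Equifibrations}

\begin{dfn}[Equifibration]
A functor $p\colon X\to Y$ of $(\infty,\infty)$-categories is an \emph{equifibration} if the following holds for every round diagram $u$ in $X$ and every cell $v$ in $Y$.
Each equivalence cell $pu\celto v$ is the image of an equivalence cell $u\celto\tilde v$, and each equivalence cell $v\celto pu$ is the image of an equivalence cell $\tilde v\celto u$.
\end{dfn}

\begin{rmk}\label{rmk:terminal}
All cells of positive dimension in $\pt$ are degenerate.
So $\pt$ is an $(\infty,n)$-category, and $X\to\pt$ is an equifibration for every $(\infty,\infty)$-category $X$.
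\end{rmk}

\begin{lem}\label{lem:trivfib}
Trivial fibrations of diagrammatic sets reflect equivalences.
An equifibration which is an $\omega$-equivalence is a trivial fibration.
\end{lem}
\begin{proof}
Let $p$ be a trivial fibration and $e$ a round diagram such that $pe$ is an equivalence.
The inverses of $pe$, and then the witnesses $z$ and $h$, can be lifted along $p$ with prescribed boundaries.
So the set of such $e$ has the property in \ref{dfn:equivalence}, and consists of equivalences.

Now let $p$ be an equifibration and an $\omega$-equivalence, let $s$ be a type in its domain, and let $v$ be a cell of type $ps$.
There are a cell $u$ of type $s$ and an equivalence cell $pu\celto v$.
The output of a lift of the latter is a cell of type $s$ over $v$.
We conclude by \ref{M:presheaf}.
\end{proof}

\begin{lem}\label{lem:relative}
Let $p\colon X\to Y$ be an equifibration, $E$ a context on a $k$-type $s$ in $X$, and $b$ a round diagram of type $Es$.
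Let $v$ be a cell of type $ps$ and $z\colon(pE)v\celto pb$ an equivalence cell.
Then $v$ lifts to a cell $\tilde v$ of type $s$, and $z$ to an equivalence cell $\tilde z\colon E\tilde v\celto b$.
The same holds with the directions of $z$ and $\tilde z$ reversed.
\end{lem}
\begin{proof}
By Theorem \ref{thm:division} in $X$, there are a cell $d$ of type $s$ and an equivalence cell $y\colon Ed\celto b$.
The assignment $\psi\mapsto(pE)\psi\cp{k}py$ is a context on the $(k+1)$-type $(v,pd)$, because $py$ is round and $(k+1)$-thin.
By Theorem \ref{thm:division} in $Y$, there is a cell $\psi\colon v\celto pd$ with
\[
(pE)\psi\cp{k}py\simeq z,
\]
and $\psi$ is an equivalence because $z$ is.
Lift $\psi$ to an equivalence cell $\tilde\psi\colon\tilde v\celto d$.
Then $z'=E\tilde\psi\cp{k}y\colon E\tilde v\celto b$ is round and $(k+1)$-thin, hence an equivalence, and $pz'\simeq z$.
Lifting an equivalence cell $pz'\celto z$ gives a cell $\tilde z\simeq z'$ over $z$.
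The reversed statement is symmetric.
\end{proof}

\begin{dfn}[Walking equivalence]
Let $V$ be an atom of positive dimension.
We build a monomorphism $V\incl\tilde V$ in countably many stages, starting from $V$ with its top cell \emph{designated}.
For each cell $e\colon u\celto v$ designated at the previous stage, attach cells $e^L$ and $e^R$, and then cells $z$ and $h$, with the boundaries prescribed in \ref{dfn:equivalence}.
Designate $z$ and $h$.
In the union $\tilde V$ of all stages, the designated cells are equivalences by \ref{dfn:equivalence}.
\end{dfn}

\begin{lem}\label{lem:walking}
Let $p\colon X\to Y$ be an equifibration.
A lifting problem of $V\incl\tilde V$ against $p$ has a solution whenever its morphism $V\to X$ is an equivalence cell.
\end{lem}
\begin{proof}
We lift one stage at a time, sending designated cells to equivalences.
Suppose that a designated cell $e$ of dimension $k$ has been sent to an equivalence cell $\tilde e\colon u\celto v$.
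The images of its witnesses $z$ and $h$ in $Y$ are equivalences by \ref{E:mor}.
Apply Lemma \ref{lem:relative} to the context $\tilde e\cp{k-1}-$ and $b=\un u$ to lift $e^L$ and $z$.
Apply its reversed form to $-\cp{k-1}\tilde e$ and $b=\un v$ to lift $e^R$ and $h$.
\end{proof}

\begin{dfn}[Generating morphisms]
Let $S$ be the set of the following monomorphisms:
\begin{enumerate}
\item $U\incl V\incl\tilde V$, where $U$ is a round molecule and $V$ is $U\celto\mrg{U}$ or $\mrg{U}\celto U$;
\item $V\incl\tilde V$, where $V$ is an atom of dimension $>n$.
\end{enumerate}
Let $\F$ be the class of equifibrations between $(\infty,n)$-categories.
\end{dfn}

\begin{prop}\label{prop:rlp}
The $S$-injective objects are the $(\infty,n)$-categories.
A morphism whose codomain is an $(\infty,n)$-category lies in $r(S)$ if and only if it lies in $\F$.
\end{prop}
\begin{proof}
Let $p\in\F$.
In a lifting problem of the first kind, the restriction to $V$ of the morphism defined on $\tilde V$ is an equivalence cell.
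It lifts to an equivalence cell by the definition of an equifibration, and Lemma \ref{lem:walking} extends this lift to $\tilde V$.
In a problem of the second kind, the given cell is an equivalence for dimension reasons, so Lemma \ref{lem:walking} applies at once.
Thus $\F\subseteq r(S)$, and $(\infty,n)$-categories are $S$-injective by Remark \ref{rmk:terminal}.
Conversely, an $S$-injective object is an $(\infty,n)$-category by \ref{E:mor}.

Finally, let $p\colon X\to Y$ be in $r(S)$, where $Y$ is an $(\infty,n)$-category.
Then $X$ is $S$-injective too.
An equivalence cell $pu\celto v$ or $v\celto pu$ of shape $V$, with $v$ a cell, extends to $\tilde V$ by Lemma \ref{lem:walking} applied to $Y\to\pt$.
Lifting the extension along $p$ and restricting to $V$ gives the required equivalence cell.
\end{proof}

\subsection{Path objects}

\begin{dfn}[Path object]
Let $X$ be any diagrammatic set.
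For an atom $U$, let $\Gamma X(U)$ be the set of morphisms $\arr\otimes U\to X$ whose cell at $(1,x)$ is an equivalence for every $x\in U$.
Precomposition with $\arr\otimes f$ preserves this condition: by \ref{M:presheaf}, the new cell at $(1,y)$ is either the old cell at $(1,fy)$ or a degenerate cell.
So $\Gamma X$ is a diagrammatic set, and $\Gamma$ is a functor by \ref{E:mor}.
By \ref{M:presheaf}, the same description applies to morphisms $P\to\Gamma X$ from any regular directed complex $P$.

Restriction to $0^\a U$ and precomposition with $\tau_\varnothing$ define natural morphisms $\pi^\a\colon\Gamma X\to X$ and $\nu\colon X\to\Gamma X$, with $\pi^\a\nu=\id$.
\end{dfn}

\begin{prop}\label{prop:path}
Let $X$ be an $(\infty,n)$-category.
Then $\pi^-\colon\Gamma X\to X$ is a trivial fibration, and $(\pi^-,\pi^+)\colon\Gamma X\to X\times X$ lies in $\F$.
\end{prop}
\begin{proof}
Let $U$ be an atom, $\beta\colon\partial U\to\Gamma X$ a morphism, and $a$ a cell of type $\beta^-$.
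By Theorem \ref{thm:division}, there are a cell $b$ of type $\beta^+$ and an equivalence cell $R_\beta a\celto L_\beta b$.
By \ref{dfn:cylctx}, the latter is an extension of $\beta$ lying over $a$.
So $\pi^-$ is a trivial fibration.
In particular $\Gamma X$, like $X\times X$, is $S$-injective, and hence an $(\infty,n)$-category.

Now let $\gamma\colon U\to\Gamma X$ be a round diagram of dimension $k$, and let $V=(U\celto\mrg{U})$.
Let $(a,b)\colon V\to X\times X$ be an equivalence cell with input $(\pi^-\gamma,\pi^+\gamma)$.
We view $\gamma$ as a diagram $\arr\otimes U\to X$, and let $\beta$ be its restriction to $\arr\otimes\partial U$.
The diagrams $a$, $b$ and $\gamma$ define a morphism on all of $\arr\otimes V$ except two elements: its top, and the top of $\arr\otimes\mrg{U}$.
By Lemma \ref{lem:cylinder} applied to $V$, extending it amounts to choosing cells
\[
c\colon R_\beta\bd{}{+}a\celto L_\beta\bd{}{+}b
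\qquad\text{and}\qquad
c'\colon R_\beta a\cp{k}c\celto\gamma\cp{k}L_\beta b.
\]
The diagram $\gamma\cp{k}L_\beta b$ is round and $(k+1)$-thin, so it is an equivalence.
Since $R_\beta a$ is $(k+1)$-thin, $R_\beta a\cp{k}-$ is a context.
By Theorem \ref{thm:division}, we can choose both $c$ and $c'$ to be equivalence cells.
This gives a cell $V\to\Gamma X$ over $(a,b)$ with input $\gamma$.
It is an equivalence by Lemma \ref{lem:trivfib}, since the trivial fibration $\pi^-$ sends it to $a$.

For $V=(\mrg{U}\celto U)$ the argument is the same, with $c'\colon R_\beta a\cp{k}\gamma\celto c\cp{k}L_\beta b$.
\end{proof}

\begin{dfn}[Homotopy]
A \emph{homotopy} between morphisms $f,g\colon A\to X$ is a morphism $h\colon A\to\Gamma X$ with $\pi^-h=f$ and $\pi^+h=g$.
Let $\approx$ be the equivalence relation that homotopies generate, and $[A,X]$ the set of its classes.
Since $\Gamma$ is a functor, $\approx$ is compatible with composition.
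A \emph{homotopy equivalence} is a morphism with an inverse up to $\approx$.
\end{dfn}

\begin{lem}\label{lem:homotopy}
Let $f,g\colon X\to Y$ be functors with $f\approx g$, and let $s$ be a type in $X$.
Then $H(s)\to H(fs)$ is surjective, or bijective, if and only if $H(s)\to H(gs)$ is.
Moreover, a functor which is a homotopy equivalence is an $\omega$-equivalence.
\end{lem}
\begin{proof}
We may assume that there is a homotopy $h$ from $f$ to $g$.
Put $\beta=hs$.
For each cell $a$ of type $s$, the cylinder $ha$ shows that $R_\beta(fa)\simeq L_\beta(ga)$.
The first claim follows, because $R_\beta$ and $L_\beta$ are invertible.

If $f'$ is a homotopy inverse of $f$, then in the sequence
\[
H(s)\to H(fs)\to H(f'fs)\to H(ff'fs)
\]
both composites of two consecutive maps are bijective, by the first claim.
Hence the middle map is bijective, and so is the first.
\end{proof}

\section{The model structure}\label{sec:model}

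\begin{dfn}[Weak equivalences]
Let $\W$ be the class of morphisms $A\to B$ such that $[B,X]\to[A,X]$ is bijective for every $(\infty,n)$-category $X$.
It has the 2-out-of-3 property and contains the homotopy equivalences.
By the Yoneda lemma, a functor between $(\infty,n)$-categories that lies in $\W$ is a homotopy equivalence.
\end{dfn}

\begin{lem}\label{lem:inW}
The class $\W$ contains the trivial fibrations and the class $l(\F)$.
In particular, it contains the $S$-cell extensions.
\end{lem}
\begin{proof}
Let $p\colon A\to B$ be a trivial fibration, and $\sigma$ a section of $p$.
Consider
\[
\Gamma A\to(A\times A)\times_{B\times B}\Gamma B.
\]
A lifting problem of $\partial U\incl U$ against this morphism gives one of $\partial(\arr\otimes U)\incl\arr\otimes U$ against $p$.
Any solution of the latter is an equivalence cell by Lemma \ref{lem:trivfib}, so it solves the former.
The morphism is therefore a trivial fibration.
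Lifting $(\sigma p,\id,\nu p)$ along it shows that $\sigma p\approx\id$, so $p$ is a homotopy equivalence.

Let $i\colon A\to B$ be in $l(\F)$, and let $X$ be an $(\infty,n)$-category.
Every morphism $A\to X$ extends along $i$, so $[B,X]\to[A,X]$ is surjective.
Suppose that $fi\approx gi$, and take a zigzag of homotopies between them, which may be assumed non-empty by using $\nu$.
Extend each intermediate morphism along $i$.
Then extend each homotopy by lifting $i$ against $\Gamma X\to X\times X$, which is in $\F$ by Proposition \ref{prop:path}.
This gives $f\approx g$.

The last claim follows from $\F\subseteq r(S)$.
\end{proof}

\begin{prop}\label{prop:whitehead}
A functor between $(\infty,n)$-categories lies in $\W$ if and only if it is an $\omega$-equivalence.
\end{prop}
\begin{proof}
One direction is Lemma \ref{lem:homotopy}.
For the other, factor an $\omega$-equivalence $f$ as $qi$, with $i$ an $S$-cell extension and $q\in r(S)$.
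By Proposition \ref{prop:rlp}, $q\in\F$.
So $i$ is a functor in $\W$, and has a homotopy inverse $i'$, which is an $\omega$-equivalence by Lemma \ref{lem:homotopy}.
By the same lemma, $q\approx qii'=fi'$ is an $\omega$-equivalence.
Thus $q$ is a trivial fibration by Lemma \ref{lem:trivfib}, and $f\in\W$ by Lemma \ref{lem:inW}.
\end{proof}

\begin{prop}\label{prop:localiser}
A monomorphism lies in $\W$ if and only if it lies in $l(\F)$.
Moreover, $\W$ is the smallest localiser containing $S$.
\end{prop}
\begin{proof}
Let $f\colon A\to B$ be in $\W$.
Choose an $S$-cell extension $j\colon B\to B'$ such that $B'$ is an $(\infty,n)$-category, and factor
\begin{equation}\label{eq:square}
jf=qi,
\end{equation}
where $i\colon A\to A'$ is an $S$-cell extension and $q\in r(S)$.
Then $q\in\F$, and $q\in\W$ by 2-out-of-3.
By Proposition \ref{prop:whitehead} and Lemma \ref{lem:trivfib}, $q$ is a trivial fibration.

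Suppose that $f$ is a monomorphism.
Then there is $d\colon B\to A'$ with $df=i$ and $qd=j$.
Consider a lifting problem $px=yf$ with $p\colon X\to Y$ in $\F$.
Extend $y$ along $j$ to $y'\colon B'\to Y$.
Since $px=y'qi$, there is $t\colon A'\to X$ with $ti=x$ and $pt=y'q$.
Then $td$ solves the problem, so $f\in l(\F)$.
Together with Lemma \ref{lem:inW}, this proves the first claim.

It follows that the monomorphisms in $\W$ are closed under pushout and transfinite composition.
So $\W$ is a localiser, and it contains $S$.
Any localiser containing $S$ contains the morphisms $i$, $j$ and $q$ of \eqref{eq:square}, and hence every $f\in\W$.
\end{proof}

\begin{thm}\label{thm:main}
For each $n\in\mathbb{N}\cup\{\infty\}$, diagrammatic sets admit a cofibrantly generated model structure in which
\begin{enumerate}
\item the cofibrations are the monomorphisms, and the weak equivalences are the members of $\W$;
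\item the fibrant objects are the $(\infty,n)$-categories;
\item the weak equivalences between fibrant objects are the $\omega$-equivalences;
\item the fibrations between fibrant objects are the equifibrations.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:cisinski} and Proposition \ref{prop:localiser} give a model structure satisfying the first point, whose acyclic cofibrations are the monomorphisms in $l(\F)$.
So every member of $\F$ is a fibration, and every $(\infty,n)$-category is fibrant by Remark \ref{rmk:terminal}.
The members of $S$ are acyclic cofibrations, so every fibration lies in $r(S)$.
Proposition \ref{prop:rlp} now gives the second and fourth points.
The third is Proposition \ref{prop:whitehead}.
\end{proof}

\begin{rmk}
A model structure is determined by its cofibrations and its fibrant objects \cite[Proposition E.1.10]{Joyal}.
The one constructed here is therefore the $(\infty,n)$-model structure of \cite{CHmodel}.
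\end{rmk}

\end{document}
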